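# The asymptotic homological theorems from resolution of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoutens proved five homological theorems for local algebras of bounded complexity over a discrete valuation ring of large residue characteristic: the direct summand, monomial, improved new intersection and Hochster–Roberts theorems, and the vanishing of maps of Tor. We give a short proof of all five from one construction. We flatten the universal family of equations, resolve it in characteristic zero, and specialize the cohomology of the resolution. The proof uses no model theory, Frobenius, big Cohen–Macaulay algebras or perfectoid rings, and it does not assume the equicharacteristic theorems.

## 1. Statement and background

All rings are commutative and Noetherian. Call a local ring **$c$-bounded** if it has the form
$$(W[X_1,\dots,X_n]/I)_{\mathfrak n},$$
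where $W$ is a field or a discrete valuation ring (DVR), $n\le c$, the ideal $I$ is generated by polynomials of degree at most $c$, and $\mathfrak n$ is a prime containing $I$ and the maximal ideal of $W$.

**Theorem 1.** *For every $c$ there is an integer $N\geq1$ such that each statement below holds whenever $N$ is invertible in the ring assumed to be $c$-bounded.*

1. **Direct summand.** *Let $R\subset S$ be a module-finite extension of local rings, with $R$ regular and $S$ $c$-bounded. Then $R\to S$ splits as a map of $R$-modules.*

2. **Monomial.** *Let $R$ be $c$-bounded, with system of parameters $x=(x_1,\dots,x_d)$. If a monomial $\xi^{\mu_0}\in\mathbb Z[\xi_1,\dots,\xi_d]$ is not in the ideal $(\xi^{\mu_1},\dots,\xi^{\mu_l})$, then $x^{\mu_0}\notin(x^{\mu_1},\dots,x^{\mu_l})R$.*

3. **Improved new intersection.** *Let $R$ be $c$-bounded of dimension $d$. Let*
$$F:\quad 0\to R^{a_s}\xrightarrow{\partial_s}\cdots\xrightarrow{\partial_1}R^{a_0}\to0$$
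*be a complex, and put $r_i=\sum_{j=i}^s(-1)^{j-i}a_j$. Suppose that $\dim R/I_{r_i}(\partial_i)\le d-i$ for $1\le i\le s$, where $I_r$ denotes the ideal of $r\times r$ minors. If some minimal generator of $H_0(F)$ generates a module of finite length, then $s\ge d$.*

4. **Vanishing of maps of Tor.** *Let $R\to S\to T$ be homomorphisms between local rings, with $R$ and $T$ regular, $S$ $c$-bounded, and $R\to S$ integral and injective. Suppose that $S$ is torsion-free over $R$, or more generally that $\ker(S\to T)$ contains a prime $\mathfrak p$ with $\mathfrak p\cap R=0$. Then*
$$\operatorname{Tor}_j^R(S,M)\to\operatorname{Tor}_j^R(T,M)$$
*is zero for every finitely generated $R$-module $M$ and every $j\ge1$.*

5. **Hochster–Roberts.** *Let $R$ be $c$-bounded and $S$ regular local. If $R\to S$ is cyclically pure, that is, $\mathfrak aS\cap R=\mathfrak a$ for every ideal $\mathfrak a\subset R$, then $R$ is Cohen–Macaulay.*

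A local $V$-affine algebra of $V$-complexity at most $c$ in Schoutens's sense is $c$-bounded. So Theorem 1 gives his main theorem [S1, Theorem 1.1], with $c'=N+1$.

### A necessary correction to the printed statement

The statement on Tor in [S1] omits the condition $j\ge1$ and the torsion-freeness hypothesis. Both belong to the standard formulation ([HH, Theorem 4.1], [HM, Theorem 4.1]). Without a hypothesis of the latter kind, the assertion is false over every DVR $(V,\pi)$. Take
$$R=V[x]_{(\pi,x)},\qquad S=R[z]/(z^2-\pi z,\;xz),\qquad T=S/(x,z-\pi)=V,$$
and $M=R/xR$. Then $S=R\oplus(R/xR)z$ is a local module-finite extension of $R$. The element $z\in(0:_Sx)=\operatorname{Tor}_1^R(S,M)$ maps to $\pi\neq0$ in $\operatorname{Tor}_1^R(T,M)=V$. Part (4) contains the standard statement, and in particular the case where $S$ is a domain.

### Previous proofs

In equal characteristic these theorems are due to Hochster, Hochster–Roberts, Evans–Griffith and Hochster–Huneke [Ho1, Ho2, HR, EG, HH]. I know two earlier routes to the whole of Schoutens's theorem.

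* **Model theory.** Schoutens's proof is sketched in [S1] and carried out in [S2]. It uses ultraproducts, the Ax–Kochen–Ershov theorem, uniform bounds for syzygies and prime ideals, and the Hochster–Huneke theorem that $R^+$ is Cohen–Macaulay. It also develops dimension, depth and regularity for certain non-Noetherian rings. Further asymptotic intersection theorems, with different bounds, appear in [S3, §13].

* **Perfectoid rings.** The five statements are now known without any bounds. André proved the direct summand theorem and the existence of big Cohen–Macaulay algebras [A1], and Bhatt simplified the proof of the former [B]. Vanishing of Tor and Hochster–Roberts follow from weak functoriality of these algebras, due to Heitmann–Ma in a special case [HM] and to André [A2]. The shortest arguments I know in this direction are Ma's construction of big Cohen–Macaulay algebras from André's perfectoid flatness lemma [Ma], and Tang's proof of the derived direct summand theorem from prismatic theory [T].

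### What is new

The contribution is the proof. It replaces both bodies of theory by three short lemmas and a base change (§2), followed by one depth argument (§3). Its substantial inputs are the classical theorems (F), (R) and (V) below, all available by 1971. Resolution and vanishing are applied only to varieties over $\mathbb Q$.

Only the equations of a single ring are put in a family. Thus hypotheses such as regularity, purity and integrality never have to be transferred between characteristics. For the same reason, none of the bounds in [S1] on maps, modules, matrices, valuations, lengths or parameter degrees is needed. The method does not recover the unconditional theorems for small primes.

Several ingredients are borrowed. Using the cohomology of a resolution in place of a Cohen–Macaulay module is Roberts's idea [Ro], and the depth argument in Lemma 6 is of a standard type; see [IMSW] for both. The trace argument in Lemma 4 is due to Bhatt in the birational case; see [DLMV, Lemma 2.4]. Denef [D] replaced the model theory behind the Ax–Kochen theorem by birational geometry. Lyu [L, §10] studies Kodaira vanishing over valuation rings of large residue characteristic in a related spirit.

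### The inputs

**(F) Flattening** [RG, Première partie, Théorème 5.2.2, with generic flatness]. Let $Z$ be an integral Noetherian scheme and $\mathcal X\subset\mathbb A^n_Z$ a closed subscheme. There are a birational blow-up $Z'\to Z$ and a closed subscheme $\mathcal X'\subset\mathbb A^n_{Z'}$ that is flat over $Z'$ and agrees with the pullback of $\mathcal X$ over a dense open subset of $Z'$.

**(R) Resolution** [Hi]. Let $Z$ be integral and quasi-projective over $\mathbb Z$, with $Z_{\mathbb Q}\ne\emptyset$. There is a projective birational morphism $Y\to Z$ with $Y$ integral and $Y_{\mathbb Q}$ smooth. (Resolve $Z_{\mathbb Q}$ and take the closure in a projective space over $Z$.)

**(V) Grauert–Riemenschneider vanishing** [GR]. If $f:Y\to Z$ is a projective birational morphism of varieties over $\mathbb Q$ and $Y$ is smooth, then $R^if_*\omega_Y=0$ for $i>0$.

We also use Grothendieck duality for a projective morphism between smooth $\mathbb Q$-varieties [Ha], in the form displayed in the proof of Lemma 5.

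## 2. The construction

We write $\mathbf D(A)$ for the derived category of $A$-modules, with the convention $H_i=H^{-i}$. A complex is *perfect* if it is isomorphic in $\mathbf D(A)$ to a bounded complex of finitely generated projective modules. Over a regular ring, every complex with bounded, finitely generated cohomology is perfect.

The residue field at a prime $\mathfrak q$ is $k(\mathfrak q)$. For a prime $\mathfrak q$ of a local ring $A$, put
$$\delta(\mathfrak q)=\dim A-\dim A/\mathfrak q .$$

All of Theorem 1 will follow from the next statement, with the same $N$.

**Theorem 2.** *For every $c$ there is an integer $N\ge1$ with the following property. Let $A$ be $c$-bounded with $N$ invertible, and let $\mathfrak p$ be a prime with $\delta(\mathfrak p)=0$. Then there is a morphism $u:A\to C$ in $\mathbf D(A)$, where $C$ has bounded cohomology, such that:*

* **(a)** *$H^i_{\mathfrak q}(C_{\mathfrak q})=0$ for every prime $\mathfrak q$ and every $i<\delta(\mathfrak q)$;*
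* **(b)** *every ring homomorphism from $A$ to a regular local ring that kills $\mathfrak p$ factors through $u$ in $\mathbf D(A)$.*

The first lemma reduces the problem to finitely many rings of finite type over $\mathbb Z$. The next two treat one such ring.

**Lemma 3.** *Fix $n$ and $c$, and write $X=(X_1,\dots,X_n)$. There are an integer $N_1\ge1$ and finitely many pairs $(B,J)$, where $B$ is a domain smooth over $\mathbb Z$ and $J\subset B[X]$ is an ideal with $B[X]/J$ flat over $B$, with the following property.*

*Let $W$ be a field or DVR with $N_1$ invertible, let $K=\operatorname{Frac}W$, and let $I\subset W[X]$ be generated in degrees at most $c$. Then for one of the pairs there is a homomorphism $B\to W$ with*
$$JW[X]=IK[X]\cap W[X].$$

*Proof.* The elements of $I$ of degree at most $c$ form a submodule of a free $W$-module of rank $\ell=\binom{n+c}{n}$. Hence $\ell$ of them generate $I$. Their coefficients define a morphism $\operatorname{Spec}W\to\mathcal H=\mathbb A_{\mathbb Z}^{\ell^2}$. The subscheme defined by $I$ is the pullback of the subscheme $\mathcal X\subset\mathbb A^n_{\mathcal H}$ cut out by $\ell$ generic polynomials of degree at most $c$.

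We prove the assertion for morphisms landing in a closed subset $Z\subset\mathcal H$, by Noetherian induction on $Z$. Since $\operatorname{Spec}W$ is integral, we may assume that $Z$ is an integral closed subscheme. If $Z$ has characteristic $p>0$, take $N_1=p$; there are then no morphisms to consider.

Otherwise apply (F), apply (R) to the new base, and pull back the flat family. This gives a proper birational morphism $Z'\to Z$, with $Z'$ integral and $Z'_{\mathbb Q}$ smooth, and a closed subscheme $\mathcal X'\subset\mathbb A^n_{Z'}$ flat over $Z'$. Over some dense open $Z^\circ\subset Z$, we have $Z'=Z$ and $\mathcal X'=\mathcal X$. After inverting a positive integer, which we include as a factor of $N_1$, the scheme $Z'$ is smooth over $\mathbb Z$. Cover it by finitely many affine opens $\operatorname{Spec}B$, and let $J$ be the ideal of $\mathcal X'$ on each.

If the generic point of $\operatorname{Spec}W$ lands in $Z\setminus Z^\circ$, then all of $\operatorname{Spec}W$ does, and induction applies. Otherwise the valuative criterion lifts the morphism to $Z'$. Since $W$ is local, the lift lands in one of the opens $\operatorname{Spec}B$. The ring $W[X]/JW[X]$ is then flat over $W$, hence torsion-free, and its generic fibre is $K[X]/IK[X]$. This gives the stated equality. ∎

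**Lemma 4.** *Let $Y\to\operatorname{Spec}\Lambda$ be proper and surjective. There is an integer $e\geq 1$ such that every homomorphism $\varphi:\Lambda\to T$, with $T$ regular local and $e!$ invertible in $T$, factors through $\Lambda\to\mathbf R\Gamma(Y,\mathcal O_Y)$ in $\mathbf D(\Lambda)$.*

*Proof.* We first find $e$ such that, for every homomorphism from $\Lambda$ to a field $L$, the scheme $Y_L$ has a closed point of degree at most $e$. Let $Z\subset\operatorname{Spec}\Lambda$ be an integral closed subscheme. Choose a closed point of the fibre of $Y$ over the generic point of $Z$. Its reduced closure in $Y$ is finite locally free of positive rank over a dense open subset of $Z$. That rank bounds the required degree over this open subset. Noetherian induction now gives $e$.

Take $L=\operatorname{Frac}T$ and a closed point $y\in Y_L$ of degree $\nu\le e$. Let $Y'$ be its reduced closure in $Y_T$, and put $E=\mathbf R\Gamma(Y',\mathcal O_{Y'})$. As $Y'$ is proper over the regular ring $T$, the complex $E$ is perfect over $T$. The multiplication $E\otimes_T^{\mathbf L}E\to E$ and the trace on a perfect complex give
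$$\theta:\ E\longrightarrow\mathbf R\!\operatorname{Hom}_T(E,E)\xrightarrow{\ \operatorname{tr}\ }T.$$
This map sends $1\in H^0(E)$ to the trace of the identity of $E$, which is the Euler characteristic of $E\otimes_TL=k(y)$. Thus $\theta(1)=\nu$, a unit of $T$. The composite
$$\Lambda\longrightarrow\mathbf R\Gamma(Y,\mathcal O_Y)\longrightarrow E\xrightarrow{\ \theta/\nu\ }T$$
is $\Lambda$-linear and sends $1$ to $1$, so it equals $\varphi$. ∎

**Lemma 5.** *Let $P$ be a domain smooth over $\mathbb Z$, let $\mathfrak r$ be a prime of height $g$, and put $\Lambda=P/\mathfrak r$. After inverting a suitable integer $N_2\ge1$ in $P$ and $\Lambda$, there is a morphism $\Lambda\to C_0$ in $\mathbf D(\Lambda)$ such that:*

* **(i)** *in $\mathbf D(P)$, the complex $C_0$ is isomorphic to a bounded complex of finitely generated projective modules with no terms in cohomological degrees below $-g$;*
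* **(ii)** *every homomorphism from $\Lambda$ to a regular local ring factors through $\Lambda\to C_0$.*

*Proof.* If $\mathfrak r$ contains a prime number, invert it and take $C_0=0$. Otherwise choose $Y\to\operatorname{Spec}\Lambda$ as in (R), and put $C_0=\mathbf R\Gamma(Y,\mathcal O_Y)$. Lemma 4 gives (ii) once $e!$ is inverted.

The morphism $Y_{\mathbb Q}\to\operatorname{Spec}P_{\mathbb Q}$ is a projective morphism of smooth varieties, and $\dim P_{\mathbb Q}-\dim Y_{\mathbb Q}=g$. Grothendieck duality gives
$$\mathbf R\!\operatorname{Hom}_{P_{\mathbb Q}}(C_0\otimes\mathbb Q,\ \omega_{P_{\mathbb Q}})\cong\mathbf R\Gamma(Y_{\mathbb Q},\omega_{Y_{\mathbb Q}})[-g].$$
By (V), the right side has cohomology only in degree $g$. Since $\omega_{P_{\mathbb Q}}$ is invertible, it follows that $\operatorname{Ext}_P^i(C_0,P)\otimes\mathbb Q=0$ for $i>g$.

The complex $C_0$ is perfect over the regular ring $P$. So these Ext modules are finitely generated, and only finitely many are nonzero. Inverting one more positive integer kills all those with $i>g$. The perfect complex $\mathbf R\!\operatorname{Hom}_P(C_0,P)$ can then be represented by a bounded complex of finitely generated projectives with no terms above degree $g$. Dualizing gives (i). ∎

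The point of (i) is that it expresses a depth condition in a form that survives arbitrary derived base change.

**Proof of Theorem 2.** Let $N$ be the product of the following finitely many integers: the $N_1$ of Lemma 3 for each $n\le c$, and the $N_2$ of Lemma 5 for $(B[X],\mathfrak r)$, where $(B,J)$ runs over the resulting pairs and $\mathfrak r$ runs over the minimal primes of $J$.

*Step 1: reduction to a fibre of one of the families.* Write $A=(W[X]/I)_{\mathfrak n}$ and $d=\dim A$. Since $W\to A$ is local, $N$ is invertible in $W$. Let $\mathfrak P\subset W[X]$ be the preimage of $\mathfrak p$.

We may replace $A$ by its quotient by any ideal contained in $\mathfrak p$. Indeed, the dimension is unchanged, and a complex that works for the quotient works for $A$ by restriction of scalars.

If $\mathfrak P\cap W\ne0$, use this observation to replace $W$ by its residue field. So we may assume $\mathfrak P\cap W=0$. With $K=\operatorname{Frac}W$, the prime $\mathfrak P$ then contains $I'=IK[X]\cap W[X]$, and we may replace $A$ by $(W[X]/I')_{\mathfrak n}$. Lemma 3 supplies a pair $(B,J)$ and a map $B\to W$ such that
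$$A=(U\otimes_BW)_{\mathfrak n},\qquad\text{where }P=B[X],\quad U=P/J.$$

*Step 2: choice of a component.* Put $h=\operatorname{ht}\mathfrak P$. Let $\mathfrak P_0\subset P$ be the preimage of $\mathfrak P$, and let $\mathfrak b=\mathfrak P_0\cap B=\ker(B\to W)$. The local homomorphism
$$(P/\mathfrak bP)_{\mathfrak P_0}\longrightarrow W[X]_{\mathfrak P}$$
is a localization of $k(\mathfrak b)[X]\to K[X]$. It is therefore flat, and its source has dimension at most $h$. This gives the first inequality below. The second holds because $U$ is flat over $B$:
$$\dim P_{\mathfrak P_0}\le\dim B_{\mathfrak b}+h,\qquad \dim U_{\mathfrak P_0}\ge\dim B_{\mathfrak b}.$$
Choose a minimal prime $\mathfrak r\subset\mathfrak P_0$ of $J$ with $\dim(P/\mathfrak r)_{\mathfrak P_0}=\dim U_{\mathfrak P_0}$. The two inequalities show that $\operatorname{ht}\mathfrak r\le h$.

*Step 3: base change.* Apply Lemma 5 to $(P,\mathfrak r)$. Its integer $N_2$ is a unit in $W$, so we may invert it in $B$, $P$ and $U$. Define $u$ by applying $-\otimes_U^{\mathbf L}A$ to the composite $U\to P/\mathfrak r\to C_0$:
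$$u:\ A\longrightarrow C=C_0\otimes_U^{\mathbf L}A.$$

To prove (b), let $A\to T$ kill $\mathfrak p$, with $T$ regular local. Then $U\to T$ kills $\mathfrak r$, so it factors through $C_0$ by Lemma 5(ii). By the adjunction between extension and restriction of scalars, $A\to T$ factors through $u$.

To prove (a), put $Q=W[X]_{\mathfrak n}$. This is a regular local ring of dimension $h+d$. Since $P$ and $U$ are flat over $B$,
$$U\otimes_P^{\mathbf L}W[X]\cong U\otimes_B^{\mathbf L}W\cong U\otimes_BW.$$
Hence $U\otimes_P^{\mathbf L}Q\cong A$, and so $C\cong C_0\otimes_P^{\mathbf L}Q$ in $\mathbf D(Q)$. By Lemma 5(i), $C$ is represented over $Q$ by a bounded complex of finite free modules in cohomological degrees at least $-h$. In particular its cohomology is bounded.

Let $\mathfrak q$ be a prime of $A$, with preimage $\mathfrak q'\subset Q$. The regular local ring $Q_{\mathfrak q'}$ has dimension $h+d-\dim A/\mathfrak q=h+\delta(\mathfrak q)$, so its local cohomology is concentrated in that degree. Therefore $H^i_{\mathfrak q}(C_{\mathfrak q})=H^i_{\mathfrak q'}(C_{\mathfrak q'})=0$ for $i<\delta(\mathfrak q)$. ∎

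## 3. Proof of Theorem 1

Let $(A,\mathfrak m,k)$ be a local ring. Call a complex $F:0\to F_s\to\cdots\to F_0\to0$ of finite free $A$-modules **admissible** if
$$H_i(F\otimes_Ak(\mathfrak q))=0\qquad\text{for every prime }\mathfrak q\text{ and every }i>\delta(\mathfrak q).$$
Passing to a minimal complex, this says that each $F_{\mathfrak q}$ is homotopy equivalent to a finite free complex with no terms above homological degree $\delta(\mathfrak q)$.

**Lemma 6.** *Let $A$ and $\mathfrak p$ be as in Theorem 2, and let $F$ be admissible.*

* **(i)** *If $A\to T$ kills $\mathfrak p$ and $T$ is regular local, then $H_j(F)\to H_j(F\otimes_AT)$ is zero for all $j\ge1$.*
* **(ii)** *If a minimal generator $\tau$ of $H_0(F)$ is killed by a power of $\mathfrak m$, then $s\ge\dim A$.*

*Proof.* Put $G=F\otimes_AC$, with $C$ as in Theorem 2. Suppose that $G$ is not acyclic. Let $j$ be the largest integer with $H_j(G)\ne0$, and let $\mathfrak q$ be any associated prime of $H_j(G)$. Then
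$$H^{-j}_{\mathfrak q}(G_{\mathfrak q})=H^0_{\mathfrak q}(H_j(G)_{\mathfrak q})\ne0.$$
Suppose that $F_{\mathfrak q}$ is homotopy equivalent to a finite free complex with no terms above homological degree $t$. Filtering that complex by its terms and using Theorem 2(a), we get $H^i_{\mathfrak q}(G_{\mathfrak q})=0$ for $i<\delta(\mathfrak q)-t$. Consequently
$$j\le t-\delta(\mathfrak q).\tag{$*$}$$

Admissibility allows $t=\delta(\mathfrak q)$, so $G$ has no homology in positive degrees. By Theorem 2(b), the map $F\to F\otimes_AT$ factors through $G$. This proves (i).

In (ii), the image of $\tau$ in $H_0(F\otimes_Ak)$ is nonzero. By Theorem 2(b) with $T=k$, its image in $H_0(G)$ is nonzero too. That image is killed by a power of $\mathfrak m$. So we may take $j=0$, $\mathfrak q=\mathfrak m$ and $t=s$ in $(*)$, which gives $s\ge\dim A$. ∎

We now deduce the five statements. Where $\mathfrak p$ is not specified, take any prime with $\delta(\mathfrak p)=0$.

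**Improved new intersection (3).** Let $\mathfrak q$ be a prime of $R$, and let $\delta(\mathfrak q)<i\le s$. Then $\dim R/\mathfrak q>d-i$, so $I_{r_i}(\partial_i)\not\subset\mathfrak q$. Thus $\partial_i\otimes k(\mathfrak q)$ has rank at least $r_i$. The same holds for $i+1$, where $\partial_{s+1}=0$ and $r_{s+1}=0$. Since $r_i+r_{i+1}=a_i$, we get $H_i(F\otimes k(\mathfrak q))=0$. So $F$ is admissible, and Lemma 6(ii) gives $s\ge d$.

**Vanishing of maps of Tor (4).** If $S$ is torsion-free over $R$, every minimal prime of $S$ contracts to zero, because it consists of zero divisors. The prime $\ker(S\to T)$ contains a minimal prime. So it suffices to use the more general hypothesis.

By integrality, $\dim S=\dim R$ and $\dim S/\mathfrak q=\dim R/(\mathfrak q\cap R)$ for every prime $\mathfrak q$ of $S$. Since $R$ is regular local, $\delta(\mathfrak q)=\operatorname{ht}(\mathfrak q\cap R)$. In particular $\delta(\mathfrak p)=0$.

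Let $F$ be the base change to $S$ of a finite free $R$-resolution of $M$. Then
$$H_i(F\otimes_Sk(\mathfrak q))=\operatorname{Tor}_i^R(M,k(\mathfrak q))=0\qquad(i>\delta(\mathfrak q)),$$
because $R_{\mathfrak q\cap R}$ has global dimension $\delta(\mathfrak q)$. So $F$ is admissible, and Lemma 6(i) with $A=S$ is the assertion.

**Hochster–Roberts (5).** The map $R\to S$ is injective, so $R$ is a domain. Take $\mathfrak p=0$. Let $x_1,\dots,x_d$ be a system of parameters of $R$.

Each Koszul complex $K(x_1,\dots,x_i)$ is admissible. Indeed, it has length $i$, every prime containing $x_1,\dots,x_i$ has $\delta\ge i$, and the complex is split exact at every other prime.

A relation $b_1x_1+\dots+b_ix_i=0$ is a $1$-cycle of this complex. By Lemma 6(i) it becomes a boundary over $S$. Hence
$$b_i\in(x_1,\dots,x_{i-1})S\cap R=(x_1,\dots,x_{i-1})R.$$
Thus $x_1,\dots,x_d$ is a regular sequence, and $R$ is Cohen–Macaulay.

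**Monomial (2).** The case $d=0$ is trivial. Let $\mathfrak m$ and $k$ be the maximal ideal and residue field of $R$. Write $\mu_0=(m_1,\dots,m_d)$ and $y_i=x_i^{m_i+1}$. A monomial not dividing $\xi^{\mu_0}$ is divisible by some $\xi_i^{m_i+1}$. So it suffices to prove that $x^{\mu_0}\notin(y_1,\dots,y_d)$.

There is a chain map $K(x_i)\to K(y_i)$ given by the identity in degree $1$ and by $x_i^{m_i}$ in degree $0$. The tensor product of these maps is a chain map $\psi:K(x)\to K(y)$ with $\psi_d=\mathrm{id}$ and $\psi_0=x^{\mu_0}$. Let $F$ be its cone:
$$F_i=K_{i-1}(x)\oplus K_i(y),\qquad\partial(a,b)=(-\partial a,\ \psi a+\partial b).$$
At every prime other than $\mathfrak m$, the complex $F$ is split exact. Its top differential $\partial_{d+1}$ remains injective modulo $\mathfrak m$, because $\psi_d=\mathrm{id}$. Hence $F$ is admissible.

Suppose that $x^{\mu_0}=\partial b$ for some $b\in K_1(y)$. Then $(1,-b)\in F_1$ is a cycle. By Lemma 6(i) with $T=k$, it becomes a boundary in $F\otimes k$. But the differential of $K(x)\otimes k$ is zero, so every boundary in $F\otimes k$ has first coordinate zero. This is a contradiction.

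**Direct summand (1).** We use Hochster's deduction from the monomial theorem [Ho1]. Let $x_1,\dots,x_d$ be a regular system of parameters of $(R,\mathfrak m)$. It is also a system of parameters of $S$. The module
$$E=H^d_{\mathfrak m}(R)=\varinjlim_t R/(x_1^t,\dots,x_d^t),$$
with transition maps given by multiplication by $x_1\cdots x_d$, is the injective hull of $R/\mathfrak m$. Its socle is generated by the class of $1\in R/(x_1,\dots,x_d)$.

By (2) applied to $S$, we have $(x_1\cdots x_d)^{t-1}\notin(x_1^t,\dots,x_d^t)S$ for all $t\ge1$. So $E\to E\otimes_RS$ is nonzero on the socle, and is therefore injective. Applying $\operatorname{Hom}_R(-,E)$ shows that evaluation at $1$,
$$\operatorname{Hom}_R(S,\widehat R)\longrightarrow\widehat R,$$
is surjective. This map is the base change to $\widehat R$ of the evaluation map $\operatorname{Hom}_R(S,R)\to R$. By faithful flatness the latter is surjective, so $R\to S$ splits.

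This completes the proof of Theorem 1. ∎
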